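\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\title{\bf Sharp Regularity for Coupled Hyperbolic and Parabolic Equations with Non-Commuting Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

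\begin{document}
\maketitle

\begin{abstract}
We determine the optimal regularity of the semigroup of the system
\[
u_{tt}=-Au+A_1^\al w,\qquad w_t=-A_1^\al u_t-A_2^\be w,
\]
when the positive definite operators $A,A_1,A_2$ are related only by $\cD(A_1^p)=\cD(A^p)$ and $\cD(A_2^q)=\cD(A^q)$. All values $\al,\be,p,q>0$ are covered. In one part of the parameter space, the regularity found by Hao, Liu and Yong for $A_1=A_2=A$ persists. In a second part it drops to a new, explicit Gevrey order. In the rest the semigroup need not be differentiable. In particular, if $\al,\be\le1$ and the operators are equivalent to $A^\al$ and $A^\be$ in the sense of Chen and Triggiani, analyticity is guaranteed exactly when $\al=\be\ge\frac12$. We also show that the orders of the commuting case remain valid for elliptic operators with different elastic and thermal boundary conditions.
\end{abstract}

\section{Introduction}

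Let $A$, $A_1$, $A_2$ be self-adjoint operators on a complex Hilbert space $H$, each bounded below by a positive constant. Given $\al,\be>0$, put $B=A_1^\al$ and $D=A_2^\be$. This paper concerns the system
\begin{equation}\label{sys}
\begin{cases}
u_{tt}=-Au+Bw,\\
w_t=-Bu_t-Dw,\\
u(0)=u_0,\quad u_t(0)=v_0,\quad w(0)=w_0.
\end{cases}
\end{equation}
The operators need not commute. We assume instead that, for some $p,q>0$,
\begin{equation}\label{Hpq}
\cD(A_1^p)=\cD(A^p),\qquad \cD(A_2^q)=\cD(A^q).
\end{equation}
By the closed graph theorem and the Heinz inequality, these identities pass to all smaller exponents, with equivalent norms. Thus $p$ and $q$ measure how strongly $B$ and $D$ are equivalent to $A^\al$ and $A^\be$. The choice $(p,q)=(\frac\al2,\frac\be2)$ is \emph{form equivalence}:
\begin{equation}\label{form}
c_1A^\al\le B\le c_2A^\al,\qquad c_1A^\be\le D\le c_2A^\be\qquad(c_1,c_2>0).
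\end{equation}

The state is $U=(u,v,w)$ with $v=u_t$, and the energy space is
\[
\cH=\cD(A^{1/2})\times H\times H,\qquad \|U\|^2=\|A^{1/2}u\|^2+\|v\|^2+\|w\|^2 .
\]
Then \eqref{sys} becomes $U'=\cA U$, where
\begin{equation}\label{matrix}
\cA=\begin{pmatrix}0&I&0\\-A&0&B\\0&-B&-D\end{pmatrix}.
\end{equation}
The domain of $\cA$ is described in Section 2. Besides analyticity, we use two notions of smoothing.

\begin{definition}
A $C_0$-semigroup $e^{\cA t}$ is \emph{differentiable} if all its orbits are differentiable on $(0,\infty)$. It is of \emph{Gevrey class} $\delta>1$ if, in addition, for each $\theta>0$ the quantity $\theta^{-k}(k!)^{-\delta}\|\cA^ke^{\cA t}\|$ is bounded for $k\ge0$ and $t$ in any compact subset of $(0,\infty)$.
\end{definition}

The problem has its origin in the directly damped equation $u_{tt}+Du_t+Au=0$. Following conjectures of Chen and Russell \cite{CR}, Huang \cite{Hu} and Chen and Triggiani \cite{CT1,CT2} described its regularity. For that equation, form equivalence of $D$ with $A^\be$, $0<\be\le1$, is enough to give the smoothing that holds for $D=A^\be$. Russell \cite{R} asked for results of comparable generality for indirectly damped systems such as \eqref{sys}. The work closest to ours is the following.

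\begin{itemize}
\item For $A_1=A_2=A$, Mu\~noz Rivera and Racke \cite{MR} found a region of $C^\infty$ smoothing in 1996. Hao and Liu \cite{HL} classified the stability in 2013.
\item In 1998, Liu and Yong \cite{LY} gave sufficient conditions for analyticity and Gevrey regularity of general block operators.
\item For thermoelastic plates ($\al=\be=\frac12$), analyticity under clamped and other boundary conditions is due to Liu and Renardy \cite{LR}, Liu and Liu \cite{LL}, and Lasiecka and Triggiani \cite{LT}. Keyantuo, Tebou and Warma \cite{KTW} proved Gevrey regularity for hinged and clamped plates with fractional rotational inertia.
\end{itemize}

The regularity of the commuting case was settled by Hao, Liu and Yong \cite{HLY}. Their exponents, given there region by region, can be written as
\begin{equation}\label{mu0}
\mu_0=\min\Big\{1,\ \frac\be\al,\ 2(2\al-\be),\ 2(2\al+\be-1)\Big\}.
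\end{equation}

\begin{theorem}[\cite{HLY}]\label{old}
Let $A_1=A_2=A$ and $\al,\be\le1$. The semigroup is analytic if $\mu_0=1$, and of Gevrey class $\delta>1/\mu_0$ if $0<\mu_0<1$. If $A$ has eigenvalues tending to infinity, this order is sharp, and the semigroup is not differentiable when $\mu_0\le0$.
\end{theorem}

This theorem has been extended to systems with an inertial term \cite{KLS}, and there is an analogue for two second order equations \cite{DKLZ}. In both, all operators are functions of $A$. The case where $B$ and $D$ are only equivalent to powers of $A$ is raised at the end of \cite{HLY}, with different boundary conditions as the motivation. We solve it for every degree of equivalence. Put
\begin{equation}\label{sr}
s=p\wedge q\wedge\frac\be2,\qquad r=\al-s,
\end{equation}
where $\wedge$ and $\vee$ denote minimum and maximum. Call $(\al,\be,p,q)$ \emph{admissible} if one of the following holds:
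\begin{equation}\label{adm}
\begin{array}{lll}
\text{(a)}& s=\be/2, & p\ge r\wedge\frac12;\\[3pt]
\text{(b)}& s<\be/2, & r<p\wedge\frac12;\\[3pt]
\text{(c)}& s<\be/2, & r=p<q\wedge\frac12.
\end{array}
\end{equation}
In case (c), $r=s=p=\al/2$. Set $\nu=1$ in case (a). In cases (b) and (c), define $\nu$ by
\begin{equation}\label{nu}
\frac1\nu=1+\frac{(2\al-1)(\be-2s)}{2\be(1-2r)}=\frac12+\frac{s(1+\be-2\al)}{\be(1-2r)}.
\end{equation}
Here $\nu>0$, because $1+\be-2\al=(1-2r)+(\be-2s)>0$. Our main result is the following.

\begin{theorem}\label{main}
Let $\al,\be,p,q>0$. For admissible parameters put $\mu=\mu_0\wedge\nu$.

{\rm(i)} If the parameters are admissible and \eqref{Hpq} holds, then $\cA$ generates a contraction semigroup and
\begin{equation}\label{res}
\sup_{\la\in\mathbb R,\ |\la|\ge1}|\la|^\mu\,\|(i\la-\cA)^{-1}\|<\infty .
\end{equation}
The semigroup is analytic if $\mu=1$, and of Gevrey class $\delta$ for every $\delta>1/\mu$ if $0<\mu<1$.

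\smallskip
\noindent Conversely, let $A$ have eigenvalues $a_n\uparrow\infty$ with $\sup_n a_{n+1}/a_n<\infty$. Then there are $A_1,A_2$, unitarily equivalent to $A$ and satisfying \eqref{Hpq}, for which the semigroup is

{\rm(ii)} not of Gevrey class $1/\mu$, if the parameters are admissible and $0<\mu<1$;

{\rm(iii)} not differentiable, if the parameters are admissible with $\mu\le0$, or are not admissible.
\end{theorem}

For form equivalence on the unit square, this reads as follows.

\begin{corollary}\label{CT}
Let $0<\al,\be\le1$. The best regularity valid for all $A,B,D$ satisfying \eqref{form} is given by the table below. In particular, \eqref{form} implies analyticity if and only if $\al=\be\ge\frac12$.
\end{corollary}

\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c||c|}\hline
Region & Regularity under form equivalence\\ \hline\hline
$\al=\be$, or $\al=1$ & $\mu=\mu_0$\\ \hline
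$\al<\be$ and $\al\le\frac12$ & $\mu=\mu_0$\\ \hline
$\frac12<\al<\be$ & $\mu=\min\Big\{2(2\al-\be),\ \frac{2\be(1-\al)}{\al+\be-2\al^2}\Big\}<1$\\ \hline
$\be<\al<1$ & not differentiable in general\\ \hline
\end{tabular}
\end{center}

Elliptic operators with different boundary conditions satisfy \eqref{Hpq} only for small $p$ and $q$. They have more structure, however, and it prevents the loss of regularity as long as the coupling carries the thermal boundary conditions.

\begin{theorem}\label{bc}
Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, $H=L^2(\Omega)$, and $\al,\be>0$. Let $A$ and $A_1$ be positive definite self-adjoint extensions of differential operators of order $2m$ on $C_c^\infty(\Omega)$, with coefficients in $C^\infty(\overline\Omega)$. Suppose that
\begin{itemize}
\item $\cD(A^{1/2})$ and $\cD(A_1^{1/2})$ are contained in $H^m(\Omega)$;
\item $\cD(A^{1/2})\cap\cD(A_1^{\al-\be/2})$ is dense in $\cD(A^{1/2})$;
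\item $\cD(A_2^{\be/2})=\cD(A_1^{\be/2})$.
\end{itemize}
Then the conclusions of Theorem \ref{main}{\rm(i)} hold with $\mu=\mu_0$.
\end{theorem}

Some comments on these results are in order.
\begin{itemize}
\item The analogue of the Chen--Triggiani theorem for \eqref{sys} is false, and \eqref{nu} measures the loss exactly. For instance, at $(\al,\be)=(\frac34,1)$ the commuting system is analytic, whereas \eqref{form} gives Gevrey class $\delta>\frac54$ and nothing better.
\item The density assumption in Theorem \ref{bc} serves to define the generator. It is automatic if $\cD(A^{1/2})=H_0^m(\Omega)$. Hence the theorem covers, for all $\al,\be>0$, the clamped plate $A=\Delta^2$ on a smooth domain with $A_1=A_2=(-\Delta_{\rm Dir})^2$ or $(1-\Delta_{\rm Neu})^2$.
\item Sharpness refers to the class of operators considered. A particular triple in the class may be more regular.
\end{itemize}

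Section 2 defines the generator and reduces the results to a resolvent estimate and a statement on eigenvalues. These are proved in Sections 3 and 4, respectively.

\section{Proof of the Main Results}

We write $a\lesssim b$ if $a\le Cb$, with $C$ independent of the vectors and of the large parameters involved, and $a\asymp b$ if $a\lesssim b\lesssim a$. For $\sigma\in\mathbb R$, let $X_\sigma,Y_\sigma,Z_\sigma$ be the Hilbert scales with norms $\|A^\sigma x\|$, $\|A_1^\sigma x\|$, $\|A_2^\sigma x\|$. Spaces of negative index are duals with pivot space $H$. Put
\[
V=X_{1/2},\qquad W=Z_{\be/2}.
\]
Under \eqref{Hpq} we have $Y_{\pm s}=Z_{\pm s}$. The same is true in the setting of Theorem \ref{bc}, where we set $s=\be/2$, $r=\al-s$ and $\nu=1$. Thus $A_1^\al$ is an isomorphism of $Y_r$ onto $Z_{-s}\subseteq W'$, and we regard the coupling as the operator
\[
B:\ V\cap Y_r\subseteq V\longrightarrow W'.
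\]

Under the assumptions of Theorem \ref{main}(i) or Theorem \ref{bc}, this operator is closed and densely defined. Indeed, in cases (b) and (c), and in case (a) with $p<\frac12$, we have $r\le p\wedge\frac12$. Then $V\subseteq Y_r$ and $B$ is bounded. In the remaining cases $Z_{-s}=W'$, so $B$ is closed. Its domain is dense because $V=Y_{1/2}$ in case (a) with $p\ge\frac12$, and by hypothesis in Theorem \ref{bc}.

Let $B^*$ be the adjoint, acting from $W$ to $V'$. The precise meaning of \eqref{matrix} is
\begin{equation}\label{gen}
\cA(u,v,w)=(v,\ -Au+B^*w,\ -Bv-Dw),
\end{equation}
on the set of $(u,v,w)\in V\times\cD(B)\times\cD(B^*)$ for which the right side lies in $\cH$.

\begin{lemma}\label{generation}
If $B$ is closed and densely defined from $V$ to $W'$, then \eqref{gen} generates a contraction semigroup on $\cH$, and $\Re\ip{\cA U}{U}=-\|w\|_W^2$.
\end{lemma}

\begin{proof}
The identity follows from the definition of $B^*$. The equation $(1-\cA)U=(f,g,h)$ amounts to $u=v+f$ and
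\[
(1+A)v-B^*w=g-Af,\qquad Bv+(1+D)w=h .
\]
Give $V\times W$ the inner product whose Riesz map is $\diag(1+A,1+D)$, and use this map to identify $V\times W$ with its dual. Then $(v,w)\mapsto(-B^*w,Bv)$ is skew-adjoint, so the identity plus this operator is onto. The Lumer--Phillips theorem applies.
\end{proof}

For $A_1=A_2=A$, the operator \eqref{gen} extends the generator in \cite{HLY}, so the two coincide. We shall use the following standard criteria.

\begin{lemma}\label{crit}
Let $\cA$ generate a contraction semigroup on a Hilbert space.

{\rm(i)} If \eqref{res} holds with $\mu=1$, the semigroup is analytic. If it holds with $0<\mu<1$, the semigroup is of Gevrey class $\delta$ for all $\delta>1/\mu$.

{\rm(ii)} Let $z_n$ be eigenvalues of $\cA$ with $|z_n|\to\infty$. If $|\Re z_n|\lesssim|z_n|^\mu$ with $0<\mu<1$, the semigroup is not of Gevrey class $1/\mu$. If $\Re z_n=o(\log|z_n|)$, it is not differentiable.
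\end{lemma}

\begin{proof}
For (i) see \cite{P,T} or \cite[Lemma 2.1]{HLY}. For (ii), note that $\|\cA^ke^{\cA}\|\ge|z_n|^ke^{\Re z_n}$. In the first case, $k=\lfloor|z_n|^\mu\rfloor$ gives the lower bound $e^{-Ck}(k!)^{1/\mu}$ for arbitrarily large $k$. In the second case, $k=1$ shows that $\cA e^{\cA}$ is unbounded.
\end{proof}

The next two theorems are the substance of the paper.

\begin{theorem}\label{upper}
Under the assumptions of Theorem \ref{main}{\rm(i)} or Theorem \ref{bc},
\[
\|(i\la-\cA)U\|\gtrsim|\la|^\mu\|U\|,\qquad U\in\cD(\cA),\quad \la\in\mathbb R,\quad|\la|\ge1 .
\]
\end{theorem}

\begin{theorem}\label{lower}
Let $A$ be as in the converse part of Theorem \ref{main}. There are $A_1,A_2$, unitarily equivalent to $A$ and satisfying \eqref{Hpq}, such that $\cA$ has eigenvalues $z_n$ with $|z_n|\to\infty$ and

{\rm(i)} $|\Re z_n|\lesssim|z_n|^\mu$, if the parameters are admissible and $\mu<1$;

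{\rm(ii)} $\Re z_n=o(\log|z_n|)$, if they are not admissible.
\end{theorem}

The systems in Theorem \ref{lower} are orthogonal sums of finite dimensional systems and one system with $A_1=A_2=A$. Their semigroup is the orthogonal sum of the corresponding contraction semigroups, so it is unambiguous for non-admissible parameters too.

\begin{proof}[Proof of Theorems \ref{main} and \ref{bc}]
By Lemma \ref{generation}, a purely imaginary point of $\sigma(\cA)$ lies on the boundary of the spectrum, and is therefore an approximate eigenvalue. Hence Theorem \ref{upper} gives \eqref{res}, and Lemma \ref{crit}(i) gives the regularity. The converse statements follow from Theorem \ref{lower} and Lemma \ref{crit}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{CT}]
Take $A_1=B^{1/\al}$, $A_2=D^{1/\be}$, $p=\al/2$ and $q=\be/2$. If $\be\le\al$, then $s=\be/2$, and (a) holds exactly when $\be=\al$ or $\al=1$. If $\al<\be$, then (c) holds and $\nu=2\be(1-\al)/(\al+\be-2\al^2)$. By \eqref{nu}, this is less than $1$ exactly when $\al>\frac12$. For $\al<\be$ and $\al\le\frac12$ we have $\mu_0\le2(2\al-\be)<1$. The assertions now follow from \eqref{mu0} and Theorem \ref{main}.
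\end{proof}

\section{Estimates for the Resolvent}

We prove Theorem \ref{upper} by locating the velocity $v$ in the spectrum. The second equation limits how low it can lie, and the third limits how high.

Only $|\la|$ enters the estimates, so we take $\la\ge1$. Let $\|U\|=1$, $(f,g,h)=(i\la-\cA)U$, and $\eta=\|(f,g,h)\|$. Thus
\begin{subequations}
\begin{align}
i\la u-v&=f,\label{e1}\\
i\la v+Au-B^*w&=g,\label{e2}\\
i\la w+Bv+Dw&=h.\label{e3}
\end{align}
\end{subequations}
We must show that $\eta\gtrsim\la^\mu$. Since $\mu\le1$, we may assume $\eta\le\la/20$. The last two entries of \eqref{mu0} have mean $4\al-1$, so $\mu\le1\wedge(4\al-1)\le2\al$. It is therefore enough to prove one of the two inequalities
\begin{align}
1&\lesssim\la^{-2\al}\eta+\big(\la^{1-2\al-\be}+\la^{\be-2\al}\big)\eta^{1/2},\label{end1}\\
1&\lesssim\la^{-1}\eta+\la^{-\be/(2\al)}\eta^{1/2}+\la^{-1}\eta^{1/\nu}.\label{end2}
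\end{align}

The first lemma is a quantitative form of the energy identities in \cite[Lemma 3.2]{HLY}.

\begin{lemma}\label{basic}
We have $\|w\|_W^2\le\eta$, $\|A^{1/2}v\|\le2\la$ and $\|v\|\ge\frac23$. Moreover, for $\phi\in\cD(B)$ with $\|\phi\|=1$,
\begin{equation}\label{test}
\la|\ip v\phi|\le\|A^{1/2}\phi\|+|\ip{B\phi}{w}|+\la/20 .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{generation}, and the second from \eqref{e1}. Pair \eqref{e1} with $u$ in $V$, \eqref{e2} with $-v$, and \eqref{e3} with $w$. In the imaginary part of the sum the mixed terms cancel, which gives
\[
\la\,\big|\|A^{1/2}u\|^2-\|v\|^2+\|w\|^2\big|\le\eta .
\]
Hence $|1-2\|v\|^2|\le\frac1{20}$, and $\|v\|\ge\frac23$. Pairing \eqref{e2} with $\phi$ gives \eqref{test}.
\end{proof}

When $s=\be/2$, we only need test vectors that are smooth for $A$ and $A_1$ at the same time. Write $r^+=r\vee0$.

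\begin{proposition}\label{common}
Let $W=Y_{\be/2}$, $r=\al-\be/2$, and let $V\cap Y_r$ be dense in $V$. Suppose that there are a positive definite self-adjoint operator $L$ and $\eps\in(0,\frac12]$ with
\begin{equation}\label{L}
\cD(L^\eps)=X_\eps=Y_\eps,\qquad \cD(L^{1/2})\subseteq V,\qquad \cD(L^{r^+})\subseteq Y_{r^+}.
\end{equation}
Then $\eta\gtrsim\la^{\mu_0}$.
\end{proposition}

\begin{proof}
Let $E$ be the spectral measure of $A_1$, and let $R$ be a median of the measure $\|E(\cdot)v\|^2$. Then $v_0=E(0,R]v$ and $E[R,\infty)v$ both have norm at least $\frac13$.

Let $\Pi$ be the spectral projection of $L$ onto $(0,KR]$. By \eqref{L},
\[
\|(1-\Pi)v_0\|\le(KR)^{-\eps}\|L^\eps v_0\|\le CK^{-\eps}\|v_0\|.
\]
Consequently $\|v_0\|^2=\ip v{v_0}\le(\|\Pi v\|+CK^{-\eps})\|v_0\|$. For a fixed large $K$ this gives $\|\Pi v\|\ge\frac14$. Take $\phi=\Pi v/\|\Pi v\|$ in \eqref{test}. Since $\|A^{1/2}\phi\|\lesssim R^{1/2}$ and $\|B\phi\|_{W'}\lesssim R^{r^+}$, we obtain
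\begin{equation}\label{low}
\la\lesssim R^{1/2}+R^{r^+}\eta^{1/2}.
\end{equation}

Next, $\|A_1^\eps v\|\lesssim\|A^\eps v\|\le(2\la)^{2\eps}$ by interpolation. So $\|E(N,\infty)v\|\le\frac16$ when $N$ is a fixed large multiple of $\la^2$. It follows that $R\le N$ and $\|E[R,N]v\|\ge\frac16$. Apply $A_1^{-\al}E[R,N]$ to \eqref{e3}. As $\|Dw\|_{W'}=\|w\|_W\le\eta^{1/2}$, this yields
\begin{equation}\label{high}
1\lesssim R^{-\al}\eta+\la R^{-\al-\be/2}\eta^{1/2}+(R^{-r}\vee N^{-r})\eta^{1/2}.
\end{equation}

If the first term on the right of \eqref{low} is the larger one, then $R\asymp N\asymp\la^2$, and \eqref{high} is \eqref{end1}. Otherwise $\la\lesssim R^{r^+}\eta^{1/2}$. If $r\le0$, this gives $\eta\gtrsim\la^2$. If $r>0$ and $R\le\la^{1/\al}$, it gives $\eta\gtrsim\la^{2-2r/\al}=\la^{\be/\al}$. If $r>0$ and $R>\la^{1/\al}$, we insert $R^{-r}\lesssim\eta^{1/2}/\la$ in the last term of \eqref{high} and obtain \eqref{end2} with $\nu=1$.
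\end{proof}

When $s<\be/2$, the spectral projections of $A_1$ need not act on $W'$. The next lemma replaces them. Let $P$ and $Q$ be the spectral measures of $A$ and $A_2$.

\begin{lemma}\label{local}
Assume \eqref{Hpq} and either {\rm(b)} or {\rm(c)}, with $r>0$. There are $K\ge1$ and $c>0$ such that, whenever $0<R\le N<\infty$ and $x=P[R,N]x$,
\[
\|Q[R/K,KN]Bx\|_{Z_{-s}}\ge c\|x\|_{X_r}.
\]
\end{lemma}

\begin{proof}
In both cases $B$ is an isomorphism of $X_r$ onto $Z_{-s}$.

In case (b), choose $0<\tau\le s\wedge(p-r)$. Then $B$ is also an isomorphism of $X_{r+\tau}$ onto $Z_{\tau-s}$. Split $Bx=y_-+y_0+y_+$ by means of $Q(0,R/K)$, $Q[R/K,KN]$ and $Q(KN,\infty)$. We have
\begin{align*}
\|y_+\|_{Z_{-s}}&\le(KN)^{-\tau}\|Bx\|_{Z_{\tau-s}}\lesssim K^{-\tau}\|x\|_{X_r},\\
\|P[R,N]B^{-1}y_-\|_{X_r}&\lesssim R^{-\tau}\|y_-\|_{Z_{\tau-s}}\lesssim K^{-\tau}\|x\|_{X_r}.
\end{align*}
Since $x=P[R,N]B^{-1}(y_-+y_0+y_+)$, it follows that $\|x\|_{X_r}\lesssim\|y_0\|_{Z_{-s}}+K^{-\tau}\|x\|_{X_r}$, with a constant independent of $K$. Take $K$ large.

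In case (c), $r=s=\al/2<q$ and $\ip{Bx}x\asymp\|x\|_{X_r}^2$. Put $Q_0=Q[R/K,KN]$. Since $X_q=Z_q$,
\[
\|(1-Q_0)x\|_{Z_r}\le(R/K)^r\|x\|+(KN)^{r-q}\|x\|_{Z_q}\lesssim(K^{-r}+K^{r-q})\|x\|_{X_r}.
\]
For large $K$ we therefore get
\[
\|x\|_{X_r}^2\lesssim|\ip{Bx}{Q_0x}|\lesssim\|Q_0Bx\|_{Z_{-s}}\|x\|_{X_r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
\emph{Case 1: \eqref{Hpq} and {\rm(a)} hold.} Then $W=Y_{\be/2}$. If $p\ge\frac12$, apply Proposition \ref{common} with $L=A_1$. If $p<\frac12$, then $r\le p$, and we apply it with $L=A$.

\medskip
\emph{Case 2: the setting of Theorem \ref{bc}.} Fix an integer $k\ge\al$, and a positive definite self-adjoint $L$ with $\cD(L^k)=H_0^{2mk}(\Omega)$. The closed operators $A^k$ and $A_1^k$ act on $C_c^\infty(\Omega)$ as differential operators of order $2mk$, so their domains contain $\cD(L^k)$. By the Heinz inequality,
\[
\cD(L^\sigma)\subseteq X_\sigma\cap Y_\sigma,\qquad0\le\sigma\le k.
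\]
For $0<\eps<1/(4m)$, interpolation of Sobolev spaces \cite[Chapter 3 and Appendix B]{M} gives
\[
X_\eps=[L^2,X_{1/2}]_{2\eps}\subseteq[L^2,H^m]_{2\eps}=H^{2m\eps}=[L^2,H_0^{2mk}]_{\eps/k}=\cD(L^\eps).
\]
The same holds for $Y_\eps$. Thus \eqref{L} is satisfied, and Proposition \ref{common} applies.

\medskip
\emph{Case 3: \eqref{Hpq} and either {\rm(b)} or {\rm(c)} hold.} If $r\le0$, then $\be>2\al$ and $\mu=\mu_0<0$. Replacing $q$ by a number slightly less than $\al$ then preserves (b), $\cA$ and $\mu$. So we may assume $0<r<\frac12$.

Put $\omega=\|A^rv\|$, so that $0<\omega\le(2\la)^{2r}$. For a small constant $\kappa>0$, define $R$ and $N$ by
\begin{equation}\label{RN}
R^r=\kappa\omega,\qquad N^{1/2-r}=\frac{\la}{\kappa\omega}.
\end{equation}
By Lemma \ref{basic}, $\|A^rP(0,R)v\|\le\kappa\omega$ and $\|A^rP(N,\infty)v\|\le2\kappa\omega$. If $\kappa<\frac13$, it follows that $R\le N$ and that $x=P[R,N]v$ satisfies $\|v-x\|_{X_r}\le3\kappa\omega$. By Lemma \ref{local} and the boundedness of $B:X_r\to Z_{-s}$, we can fix $\kappa$ so that
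\[
\omega\lesssim\|Q[R/K,KN]Bv\|_{Z_{-s}}.
\]
Substitute $Bv=h-i\la w-Dw$ and divide by $\omega\asymp R^r$. This gives
\begin{equation}\label{three}
1\lesssim R^{-\al}\eta+\la R^{-\al-\be/2}\eta^{1/2}+\omega^{-1}N^{\be/2-s}\eta^{1/2}.
\end{equation}

Let $v_0=P(0,\la^2/100]v$. If $\|v_0\|\le\frac13$, then $\|v-v_0\|\ge\frac13$, so $\omega\asymp\la^{2r}$. Hence $R\asymp N\asymp\la^2$, and \eqref{three} is \eqref{end1}.

If $\|v_0\|>\frac13$, take $\phi=v_0/\|v_0\|$ in \eqref{test}. Here $\|A^{1/2}\phi\|\le\la/10$ and $\|\phi\|_{X_r}\le3\omega$, while $\|w\|_{Z_s}\le\eta^{s/\be}$ by interpolation. Therefore
\begin{equation}\label{omega}
\la\lesssim\omega\,\eta^{s/\be}.
\end{equation}
We may assume $\eta\le\la^{\be/\al}$, since otherwise there is nothing to prove. Then \eqref{omega} gives $\omega\gtrsim\la^{r/\al}$, that is, $R\gtrsim\la^{1/\al}$. So the first two terms of \eqref{three} are bounded by those of \eqref{end2}. By \eqref{RN} and \eqref{omega}, we also have $N^{1/2-r}\lesssim\eta^{s/\be}$. Using \eqref{nu}, we find
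\[
\omega^{-1}N^{\be/2-s}\eta^{1/2}\lesssim\la^{-1}\,\eta^{\frac s\be\left(1+\frac{\be-2s}{1-2r}\right)+\frac12}=\la^{-1}\eta^{1/\nu}.
\]
This proves \eqref{end2}.
\end{proof}

\section{Eigenvalues near the Imaginary Axis}

This section proves Theorem \ref{lower}. A \emph{block} is the span of at most three orthonormal eigenvectors $e_i$ of $A$, with distinct eigenvalues $m_i\ge1$ listed in increasing order. On a block we identify operators with their matrices.

A \emph{$\sigma$-rotation} of a block is a matrix $O=e^S$, where $S$ is real and skew-symmetric with
\[
|S_{ij}|\le3(m_i/m_j)^\sigma\qquad(i<j),
\]
or a product of two such matrices. By an $\infty$-rotation we mean the identity. The entries of $A^\sigma SA^{-\sigma}$ are bounded by $3$, so $\|A^\sigma O^{\pm1}A^{-\sigma}\|\le e^{18}$. Hence
\[
\|(OAO^T)^\sigma x\|=\|A^\sigma O^Tx\|\asymp\|A^\sigma x\|
\]
with absolute constants.

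We shall choose a sequence of mutually orthogonal blocks. On each of them, $A_1$ is the conjugate of $A$ by a $p$-rotation, and $A_2$ is its conjugate by a $q$-rotation. On the orthogonal complement, $A_1=A_2=A$. Then $A_1$ and $A_2$ are unitarily equivalent to $A$, and \eqref{Hpq} holds. The eigenvalues of the system on any block are eigenvalues of $\cA$.

A \emph{trial state} on a block is a vector $U=(u,i\la u,w)\ne0$ with $\la>0$ and
\begin{equation}\label{trial}
(A-\la^2)u=Bw .
\end{equation}
Its \emph{defect} is
\begin{equation}\label{defect}
\eta=\frac{\|D^{-1/2}h\|^2}{\|U\|^2},\qquad\text{where } h=i\la(w+Bu)+Dw .
\end{equation}

\begin{lemma}\label{eig}
For every trial state, the system on the block has an eigenvalue $z$ with $|z-i\la|\le C_0\eta$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
We work on the block, and may assume that $\mathcal R=(i\la-\cA)^{-1}$ exists. Then $U=\mathcal R(0,0,h)$. Put $\Psi=\mathcal R^*U$. Its third component satisfies $\|D^{1/2}\Psi_3\|^2=\Re\ip U\Psi\le\|\mathcal R\|\|U\|^2$. Therefore
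\[
\|U\|^2=\ip h{\Psi_3}\le\|D^{-1/2}h\|\,\|\mathcal R\|^{1/2}\|U\|,
\]
which means that
\begin{equation}\label{dual}
\eta\,\|\mathcal R\|\ge1 .
\end{equation}

The remaining step is a crude half-plane version of an estimate of Davies and Simon \cite{DS}. In a suitable orthonormal basis, $i\la-\cA$ is a triangular matrix $(t_{jk})$ of size at most $9$. Its Hermitian part is nonnegative, so $|t_{jk}|\le2|t_{jj}t_{kk}|^{1/2}$. The matrix with entries $t_{jk}|t_{jj}t_{kk}|^{-1/2}$ is thus triangular, with unimodular diagonal and entries bounded by $2$. Its inverse is bounded by an absolute constant $C_0$. Hence $\|\mathcal R\|\le C_0/\min_j|t_{jj}|$, and \eqref{dual} finishes the proof.
\end{proof}

The exponent $\nu$ comes from three eigenvalues $M\ll R\ll N$ of $A$. The temperature lies at $M$ and exchanges energy with a velocity at $R$. A small velocity component at $N$ cancels the heat that would otherwise be produced at $R$. In the next two lemmas, $s$ is a free parameter and $r=\al-s$.

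\begin{lemma}\label{threefreq}
Let $0<s<\be/2$ and $0<r\le\frac12$. Consider a sequence of blocks with eigenvalues $M<R<N$ such that
\begin{equation}\label{limits}
R/M\to\infty,\qquad N/R\to\infty,\qquad M^{2s}N^{2r-1}\to\gamma\in(8,\infty).
\end{equation}
On all but finitely many of them, we can take $A_1=A$ and obtain $A_2$ by an $s$-rotation in such a way that there is a trial state with
\begin{equation}\label{out}
\la^2-R\asymp M^{2s}R^{2r},\qquad \eta\lesssim M^\be+\la^2M^{-2s}N^{2s-\be}.
\end{equation}
If $r\le s$, the same is possible with $A_2=A$ and with $A_1$ obtained by an $s$-rotation.
\end{lemma}

\begin{proof}
For $0<x<\frac12$ let
\[
\Xi=\begin{pmatrix}0&1&x-\frac12\\0&0&1\\0&0&0\end{pmatrix},\qquad
T_0=e^\Xi=\begin{pmatrix}1&1&x\\0&1&1\\0&0&1\end{pmatrix}.
\]
Put $S=A^s\Xi A^{-s}-(A^s\Xi A^{-s})^T$ and $O=e^S$. Both $O$ and $O^T$ are $s$-rotations. By \eqref{limits}, $A^{-s}SA^s\to\Xi$, and $A^{-\sigma}SA^\sigma\to0$ for $0<\sigma<s$. Hence
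\begin{equation}\label{Olim}
A^{-s}OA^s\to T_0,\qquad A^{-\sigma}OA^\sigma\to I\quad(0<\sigma<s).
\end{equation}

For the first assertion, take $A_2=O^TAO$ and $\Gamma=OA^\al$, and rename $Ow$ and $Oh$ as $w$ and $h$. For the second, take $A_1=OAO^T$ and $\Gamma=OA^\al O^T$. In both cases $D$ is now represented by $A^\be$, and \eqref{trial}--\eqref{defect} become
\[
(A-\la^2)u=\Gamma^Tw,\qquad h=i\la(w+\Gamma u)+A^\be w .
\]
Let $T=A^{-s}\Gamma A^{-r}$. In the first case $T=A^{-s}OA^s$, and in the second $T=(A^{-s}OA^s)(A^{-r}OA^r)^T$. By \eqref{Olim}, $T\to T_0$, except in the second case with $r=s$, where $T\to T_0T_0^T$.

For $y>0$ set
\[
\la^2=R+M^{2s}R^{2r}/y,\qquad G=M^{2s}A^{2r}(A-\la^2)^{-1}.
\]
Then $|G_{11}|\le y(M/R)^{2r}$ and $G_{22}=-y$. Also
\[
\la^2/N=R/N+M^{2s}N^{2r-1}(R/N)^{2r}/y\to0 .
\]
So $G\to\diag(0,-y,\gamma)$. All these limits are locally uniform in $(x,y)$. Take $w=e_1$ and $u=(A-\la^2)^{-1}\Gamma^Te_1$. Then
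\[
\Gamma u=M^{-s}A^s\,TGT^Te_1 .
\]

We choose $(x,y)$ so that
\begin{equation}\label{tune}
(TGT^T)_{11}=-1,\qquad(TGT^T)_{21}=0 .
\end{equation}
If $T\to T_0$, the limiting equations are $-y+\gamma x^2=-1$ and $-y+\gamma x=0$. They reduce to
\[
y=\gamma x,\qquad\gamma x(1-x)=1 .
\]
If $T\to T_0T_0^T$, they are $-y(1+x)^2+\gamma x^2=-1$ and $-2y(1+x)+\gamma x=0$. These reduce to
\[
y=\frac{\gamma x}{2(1+x)},\qquad\gamma x(1-x)=2 .
\]
Since $\gamma>8$, each quadratic has a simple root in $(0,\frac12)$. The limiting system therefore has a solution with $y>0$ and invertible Jacobian. By the stability of the Brouwer degree, \eqref{tune} has solutions converging to this one.

For these solutions, $h=M^\be e_1+O(\la(N/M)^s)e_3$. Since $\|U\|\ge\|w\|=1$, we obtain \eqref{out}.
\end{proof}

Call a pair $(p,q)\in(0,\infty]^2$ \emph{bad} if the following holds for every $k\ge1$. There is a block whose eigenvalues exceed $k$, with a $p$-rotation for $A_1$ and a $q$-rotation for $A_2$, that has a trial state with $\la>k$ and $\eta\le\sqrt{\log\la}$. A bad pair stays bad when $p$ or $q$ is decreased. By Lemma \ref{eig}, the conclusion of Theorem \ref{lower}(ii) holds for every bad pair. Put
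\[
r_0=\al-\be/2 .
\]

\begin{lemma}\label{bad}
Let $0<s<\be/2$. The following pairs are bad:

{\rm(i)} $(\infty,s)$, if $r\ge\frac12$;

{\rm(ii)} $(s,\infty)$, if $r\ge\frac12$ and $s\ge\frac12$;

{\rm(iii)} $(r,s)$, if $r\ge s$;

{\rm(iv)} $(p,\infty)$, if $p<\frac12$ and $p<r_0\vee\frac\al2$.
\end{lemma}

\begin{proof}
\emph{Step 1: {\rm(i)} and {\rm(ii)} for $r=\frac12$.} Fix a large eigenvalue $M$ with $M^{2s}>8$. Let $R\to\infty$, and let $N$ grow so fast that $N/R\to\infty$ and $RN^{2s-\be}\to0$. Lemma \ref{threefreq} gives trial states with $\la\to\infty$ and bounded defect.

\medskip
\emph{Step 2: {\rm(i)} and {\rm(ii)} for $r>\frac12$, and {\rm(iii)}.} In (ii) we may increase $s$ slightly, and so assume $r,s>\frac12$. Use blocks with two eigenvalues $M<N$, where $M$ is large and fixed and $N\to\infty$. Write $B=(b_{ij})$. We choose $u=e_1+u_2e_2$ and the rotations so that
\begin{equation}\label{two}
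DBu=N^\be Bu,\qquad\|Bu\|\lesssim N^s,\qquad Nu_2^2\to0 .
\end{equation}

For (i), take $A_1=A$ and $u_2=(M/N)^r$. Then $Bu=M^\al(e_1+(N/M)^se_2)$. An $s$-rotation carries $e_2$ to the direction of $Bu$, and we use it to define $A_2$.

For (ii), take $A_2=A$ and define $A_1$ by the rotation through the angle $(M/N)^s$. Then $|b_{12}|\asymp N^r$ and $M^\al\le b_{11}\lesssim1+N^{r-s}$. Put $u_2=-b_{11}/b_{12}=O(N^{-r}+N^{-s})$. This gives $Bu=-(M^\al N^\al/b_{12})e_2$.

For (iii), take $u=e_1$ and define $A_1$ by the rotation through the angle $(M/N)^r$. Then $b_{11}\le2M^\al$ and $|b_{12}|\sim M^\al(N/M)^s$. For large $N$, an $s$-rotation carries $e_2$ to the direction of $\pm Bu$, and we use it to define $A_2$.

In each case \eqref{two} holds. Put $\la^2=\ip{Au}u/\|u\|^2$ and $w=B^{-1}(A-\la^2)u$. Then $\la^2\to M$. Since $\ip w{Bu}=0$, we have $Dw=M^\be w$. In (iii), $w=0$. In (i) and (ii), the direction of $w$ tends to that of $\pm e_1$ and $b_{11}w_1=M-\la^2$, so $w\to0$. Hence
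\[
\|D^{-1/2}h\|\lesssim N^{s-\be/2}+\|w\|\to0 .
\]
As $\|U\|\ge\la$, the defect tends to zero.

\medskip
\emph{Step 3: {\rm(iv)}.} If $r_0<\frac12$ and $\al\ge1$, apply (ii) with $s=\al-\frac12$, which lies in $[\frac12,\frac\be2)$. So we may assume that $r_0\ge\frac12$, or that $r_0\le\frac12$ and $\al<1$.

Take $A_2=A$. Fix a large eigenvalue $M$ and an arbitrary $\Lambda>0$. We shall find a trial state with $\la\ge\Lambda$ and $\eta\le(M^\al+2)^2$, which suffices. Let $R$ be a much larger eigenvalue, and put
\[
t=\Lambda R^{-1/2},\qquad\phi=e_1\cos t+e_2\sin t,\qquad\psi=-e_1\sin t+e_2\cos t .
\]
Since $p<\frac12$, the rotation $O_{12}$ taking $(e_1,e_2)$ to $(\phi,\psi)$ is a $p$-rotation for large $R$. Set $\la^2=\ip{A\phi}\phi$, which tends to $M+\Lambda^2$ as $R\to\infty$. Then
\[
(A-\la^2)\phi=c\psi,\qquad c=(R-M)\sin t\cos t\le\Lambda R^{1/2}.
\]

\emph{Subcase 1: $r_0\ge\frac12$.} Define $A_1$ by $O_{12}$, and take $u=\phi$, $w=cR^{-\al}\psi$. Then \eqref{trial} holds and $h=i\la M^\al\phi+(i\la+D)w$. Here $\|D^{1/2}w\|\le\Lambda R^{1/2-r_0}\le\Lambda$ and $\|w\|\le\Lambda R^{1/2-\al}\to0$. Since $\|U\|\ge\la$, we get $\sqrt\eta\le M^\al+2$ for large $R$.

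\emph{Subcase 2: $r_0\le\frac12$ and $\al<1$.} Fix a large $R$ and add a third eigenvalue $N\to\infty$. Constants may now depend on $M,\Lambda,R$. Define $A_1$ by $O_{12}O_{23}$, where $O_{23}$ rotates the plane of $e_2,e_3$ through the angle $(R/N)^p$. Then $B\phi=M^\al\phi$, and in the basis $\phi,\psi,e_3$ the entries of $B$ satisfy
\[
b_{22}\asymp1+N^{\al-2p},\qquad|b_{23}|\asymp N^{\al-p},\qquad b_{33}\asymp N^\al .
\]
If $p<r_0$, put $w=(c/b_{23})e_3$. Otherwise $p<\al/2$, and we put $w=(c/b_{22})\psi$. In both cases
\[
\|D^{1/2}w\|\to0,\qquad Bw=c\psi+\xi e_3,\qquad|\xi|\lesssim N^p .
\]
So \eqref{trial} holds with $u=\phi+u_3e_3$, where $u_3=\xi/(N-\la^2)$. Now
\begin{equation}\label{hlast}
h=i\la M^\al\phi+i\la u_3Be_3+(i\la+D)w,
\end{equation}
and $\|u_3D^{-1/2}Be_3\|\lesssim N^{\al-1}+N^{p+r_0-1}\to0$. Thus $\sqrt\eta\le M^\al+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
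Now $s$ and $r$ are again given by \eqref{sr}. For (i), by Lemma \ref{eig} it suffices to find trial states with $\la\to\infty$ and $\eta\lesssim\la^\mu$, on blocks whose least eigenvalue tends to infinity. A subsequence of such blocks is mutually orthogonal.

\medskip
\emph{Case 1: admissible parameters, $\mu=\mu_0<1$.} As in \cite{HLY}, take $A_1=A_2=A$ and a single eigenvector $e$, with eigenvalue $a\to\infty$. The trial state with $u=e$, $w=0$, $\la^2=a$ has $\eta\le\la^{2(2\al-\be)}$. The one with $u=e$, $w=-a^\al e$, $\la^2=a+a^{2\al}$ has
\[
\eta\le a^{2\al+\be}\la^{-2}\le\la^{\be/\al}\wedge\la^{2(2\al+\be-1)} .
\]
One of the two has $\eta\le\la^{\mu_0}$.

\medskip
\emph{Case 2: admissible parameters, $\mu=\nu<\mu_0$.} Then (b) or (c) holds. Since $\mu_0>0$, we have $0<r_0<r<\frac12$. Let $M\to\infty$ through eigenvalues and put $\Lambda=M^{\be/\nu}$. Because $a_{n+1}/a_n$ is bounded, there are eigenvalues $R$ and $N$ with
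\[
M^sR^r\asymp\Lambda,\qquad9\le M^{2s}N^{2r-1}\lesssim1 .
\]
Pass to a subsequence along which $M^{2s}N^{2r-1}$ converges. By \eqref{nu},
\begin{equation}\label{balance}
\Lambda^2\asymp M^\be N^{1+\be-2\al}.
\end{equation}

We check \eqref{limits}. Since $\nu<\be/\al$, we have $(R/M)^r\asymp\Lambda M^{-\al}\to\infty$. Since $\nu<2(2\al-\be)$, we have $2-\nu>2(1+\be-2\al)$. Together with \eqref{balance} and $M^\be=\Lambda^\nu$, this gives $N/\Lambda^2\to\infty$. Finally $\Lambda^2\asymp N^{1-2r}R^{2r}$, so $N/R\to\infty$ and $R/\Lambda^2\to0$.

If $s=q$, use the first assertion of Lemma \ref{threefreq}. Otherwise $s=p\ge r$, and we use the second. By \eqref{out} and \eqref{balance}, we get $\la\asymp\Lambda$ and
\[
\eta\lesssim M^\be+\Lambda^2N^{2\al-1-\be}\asymp M^\be\asymp\la^\nu .
\]

\medskip
\emph{Case 3: the parameters are not admissible.} We show that $(p,q)$ is bad. By Lemma \ref{bad}(iv), we may assume that
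\begin{equation}\label{rest}
p\ge\tfrac12\qquad\text{or}\qquad p\ge r_0\vee\tfrac\al2 .
\end{equation}
If $s=\be/2$, then $r=r_0$, and \eqref{rest} would give (a). Hence $s=p\wedge q<\be/2$.

Suppose that $s=q\le p$. Since (b) fails, either $r\ge\frac12$ or $r\ge p\ge s$. Lemma \ref{bad}(i) or (iii) applies.

Suppose that $s=p<q$. If $p<\frac12$, then \eqref{rest} gives $r\le p$, so (b) or (c) would hold. Hence $p\ge\frac12$. Since (b) fails, $r\ge\frac12$, and Lemma \ref{bad}(ii) applies.
\end{proof}

\begin{remark}
Exponential stability can be lost as well. In Subcase 2 of Lemma \ref{bad}, let $\be<1$. Replace $w$ by $w-M^\al\phi$ and $\la^2$ by $\la^2+M^{2\al}$, also in the definition of $u_3$. Then \eqref{trial} still holds, and the first term of \eqref{hlast} is replaced by $-M^\al D\phi$. Since $\|D^{1/2}\phi\|^2\le M^\be+\Lambda^2R^{\be-1}$, we get $\eta\le2M^{2\al+\be}\Lambda^{-2}$ for large $R$ and $N$. This produces eigenvalues with $\Re z_n\to0$. So for $|2\al-1|\le\be<\al$, form equivalence does not imply exponential stability, although the commuting system is exponentially stable there \cite{HL}.
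\end{remark}

We close with a concrete example of the loss of smoothing. It shows that the last hypothesis of Theorem \ref{bc} cannot be dropped.

\begin{remark}
Let $\Omega$ be the unit disc, $\al=\be=1$, $A=A_1=1-\Delta_{\rm Neu}$ and $A_2=1-\Delta_{\rm Dir}$. Here $\mu_0=1$, $V=H^1$ and $W=H_0^1$. The coupling $\ip{Bv}w=\ip vw_{H^1}$ is bounded from $V$ to $W'$, so Lemma \ref{generation} applies.

In polar coordinates $(\rho,\varphi)$, let $u=I_n(\rho)e^{in\varphi}$, where $I_n$ is the modified Bessel function. Then $(1-\Delta)u=0$, so $Bu=0$ in $W'$. Put $\la^2=\|u\|_{H^1}^2/\|u\|^2$ and $w=-\la^2A_2^{-1}u$. The power series of $I_n$ gives $\la^2\sim2n^2$. The identity
\[
\ip{u-w}\phi_{H^1}=\la^2\ip u\phi
\]
holds for $\phi\in H_0^1$, for $\phi=u$, and for $\phi$ in the other angular modes. It therefore holds on $H^1$. Thus $U=(u,i\la u,w)$ lies in $\cD(\cA)$, and $(i\la-\cA)U=(0,0,h)$ with $h=(i\la+D)w$. Since $A_2\ge n^2$ on the $n$th mode, $\|D^{-1/2}h\|\lesssim\la\|u\|\le\|U\|$.

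The proof of \eqref{dual} remains valid here, because $\cA^*=J\cA J$ with $J=\diag(I,-I,I)$. So the resolvent does not tend to zero along the imaginary axis. By the Riemann--Lebesgue lemma, the semigroup is not norm continuous on $(0,\infty)$, and hence it is not differentiable.
\end{remark}

\end{document}
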